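\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ZZ}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\br}{\operatorname{br}}
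\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sp}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title[Fusion rules for permutation gauging]{Fusion rules for permutation gauging without semisimplicity or sphericality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fusion rules of every gauging of the permutation action of a group $G\le S_n$ on $\cC^{\boxtimes n}$, where $\cC$ is an arbitrary non-degenerate braided finite tensor category over $\bC$. When $\cC$ is ribbon, the answer is a closed formula in Lyubashenko's representation of $\SL_2(\bZ)$. In general it involves a modular double cover of $\cC$ and a spin structure on a Seifert manifold. We illustrate the formula with symplectic fermions.
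\end{abstract}

\maketitle

\section{Introduction}

Gauging promotes a finite group $G$ of global symmetries of a topological phase to local symmetries. Categorically, one enlarges a non-degenerate braided category to a $G$-crossed braided extension and then equivariantizes. Extension theory \cite{ENO,DN2} decides when this can be done, but it says little about the fusion rules of the result. These involve the traces of elements of $G$ on the multiplicity spaces of the extension, and such traces are hard to extract from an existence proof.

One family of symmetries is available for every braided category $\cC$: a group $G\le S_n$ permutes the factors of $\cC^{\boxtimes n}$. The resulting gaugings correspond to permutation orbifolds in conformal field theory. There the fusion rules were found for two factors by Borisov, Halpern and Schweigert \cite{BHS}, and for all $G$ by Bantay \cite{Ba}, by applying the Verlinde formula to the characters of a rational theory.

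On the categorical side, Barmeier and Schweigert \cite{BS} built weakly rigid permutation extensions from covering spaces, and Gannon and Jones \cite{GJ} proved that rigid ones exist. Fusion rules for the extensions were computed in \cite{BJ,De}. For the gauging itself, Edie-Michell, Jones and Plavnik \cite[Theorem 5.3]{EJP} treated $G=\ZZ$ when $\cC$ has no non-trivial invertible objects, and Liu and Ruan \cite{LR} removed the condition on invertible objects. All of these results concern semisimple categories. The formulas for the gauging also need a spherical structure, a restriction emphasized in \cite{EJP}. This leaves out small quantum groups and the categories of logarithmic conformal field theory. It also leaves out categories with no ribbon structure, such as modules over the doubles of even-dimensional Taft algebras \cite{KR}. Even fusion categories need not be pivotal \cite{LZ}, although we know of no braided example.

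In this paper we find the fusion rules of all permutation gaugings of all non-degenerate braided finite tensor categories over $\bC$, for any group and any $3$-cocycle twist. If $\cC$ is ribbon, \textbf{Theorem \ref{main}} gives a closed formula in terms of Lyubashenko's action of $\SL_2(\bZ)$. In this setting the modular group need not preserve the span of the characters, and the fusion ring need not be diagonalizable. \textbf{Theorem \ref{general}} then removes the ribbon structure. Its formula is closed whenever $\cC$ is semisimple or $|G|$ is odd. In the remaining cases each factor in the formula can acquire one more term, whose sign we give by a rule for comparing framings and not by a closed expression.

We compute each trace as the invariant of a Seifert manifold in the TQFT of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR}. The use of coverings comes from \cite{Ba,BS}. The role of Seifert manifolds in the rational case was noticed in \cite{Ba}; see also \cite{An}. Our use of spin structures follows ideas of \cite{BM,Bar,GrR}.

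The paper is organized as follows. Section 2 reviews extension theory, the TQFT and the modular data. In Section 3 we set up a model of the permutation extension in which traces can be computed. Section 4 gives the fusion rules in the ribbon case and compares them with the known formulas. Section 5 treats the general case, and Section 6 contains examples.

\section{Preliminaries}

We work over $\bC$. A braided finite tensor category is \textit{non-degenerate} if its M\"uger center is trivial, or equivalently if the Hopf pairing on its coend is non-degenerate \cite{Sh2}. We call it \textit{modular} if it also carries a ribbon twist $\theta$. Semisimplicity is not assumed. We write $P_X$ for the projective cover of $X\in\Irr(\cC)$, and $\br^2$ for the double braiding. The \textit{fusion rules} are the Jordan--H\"older multiplicities $[X\otimes Y:Z]$ for simple $X,Y,Z$.

\subsection*{Crossed extensions and gauging}

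A \textit{$G$-crossed braided extension} of $\cB$ is a faithfully graded finite tensor category $\cD=\bigoplus_g\cD_g$ with $\cD_e=\cB$, together with an action of $G$ and isomorphisms $X\otimes Y\to g(Y)\otimes X$ for $X\in\cD_g$, subject to the usual axioms. The associated \textit{gauging} is the equivariantization $\cD^G$. For a $3$-cocycle $\omega$ we regard $\Vec_G^\omega$ as a crossed extension of $\Vec$, and put $\cD^\omega=\bigoplus_g\cD_g\boxtimes(\Vec_G^\omega)_g$.

\begin{thm}[\cite{ENO,DN1,DN2}]\label{ext}
A braided action of $G$ on a non-degenerate category $\cB$ comes from a crossed extension if and only if an obstruction in $H^4(G,\bC^\times)$ vanishes. If $\cD$ is one such extension, every other is equivalent to some $\cD^\omega$. The autoequivalences of $\cD$ which are the identity on the $G$-category $\cB$ are classified by $H^2(G,\bC^\times)$.
\end{thm}

Indeed, crossed extensions form the $2$-groupoid of monoidal $2$-functors from $G$ to the Picard $2$-group of $\cB$ \cite[Section 8]{DN2}. For non-degenerate $\cB$, dividing this $2$-group by its top homotopy group $\bC^\times$ leaves the categorical group of braided autoequivalences \cite{DN1,Sh2}.

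For $G\le S_n$, a \textit{permutation extension} is a crossed extension inducing the permutation action on $\cC^{\boxtimes n}$, with identity tensorators. Its equivariantization is a \textit{permutation gauging}.

\subsection*{The TQFT and its anomaly}

Until Section 5 we assume that $\cC$ is modular. Surfaces are oriented and have marked points, each with a tangent vector and a label in $\cC$. Cobordisms contain $\cC$-coloured ribbon graphs. A cobordism is \textit{admissible} if each component meets the outgoing boundary or contains an edge with a projective label.

\begin{thm}[{\cite[Section 4]{DGGPR}, \cite{DGGPR2}}]\label{tqft}
There is a symmetric monoidal functor $E$ from admissible cobordisms to finite-dimensional vector spaces with the following properties.
\begin{enumerate}
\item A sphere with labels $X_1,\dots,X_k$ is sent to $\cC(\one,X_1\otimes\dots\otimes X_k)$, and a ribbon graph in a ball to its usual value. Thus skein relations hold in any ball with admissible complement.
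\item If $M$ is a connected cobordism from $\Sigma$ to $\varnothing$, then the admissible ribbon graphs in $M$ span $E(\Sigma)^*$.
\item The space of the torus has dimension $\dim\End(\id_\cC)$, and mapping classes act on it by Lyubashenko's projective representation \cite{Ly}.
\end{enumerate}
\end{thm}

This is the dual of the functor in \cite[Theorem 1.1]{DGGPR}, with cobordisms read backwards. The red edges used there can be eliminated in the presence of a projective edge.

In Theorem \ref{tqft}, surfaces also carry Lagrangian subspaces, and cobordisms carry integer weights which compose by Wall's formula for the signature \cite{Wa}. Raising the weight by one multiplies an operator by a constant $\delta$. Fix $c\in\bC$ with $\delta=e^{2\pi ic/8}$, and allow real weights by setting $\delta^w=e^{2\pi icw/8}$.

We trade weights for connections, which can be pulled back along coverings (compare \cite{At,BHMV}). For a closed $3$-manifold $M$ with a linear connection $\nabla$ on $TM$, put
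\[\sigma(M,\nabla)=\operatorname{sign}(W)-\frac13\int_Wp_1.\]
Here $\partial W=M$, and $p_1=-\operatorname{tr}(F^2)/8\pi^2$ for the curvature $F$ of an extension of $\nabla$ which is a product near $M$. By Novikov additivity and the signature theorem, $\sigma$ does not depend on these choices.

From now on surfaces and cobordisms carry connections, of product form near the boundary. Fill each surface once and for all by handlebodies with connection. This gives it a Lagrangian, and we give each cobordism the weight $\sigma$ of the closed manifold obtained by capping it off. Under gluing the integrals add and the signatures obey Wall's formula. Hence $E$ becomes a functor on admissible cobordisms with connection.

If the connection on $M$ is deformed, keeping it fixed near $\partial M$, the weight changes by $-\frac13\int_{[0,1]\times M}p_1$. We call the deformation \textit{neutral} if this vanishes. This happens when the connection on $[0,1]\times M$ is locally isomorphic to a pullback from a manifold of dimension at most $3$. Note also that if there is a parallel subbundle, then $p_1$ is the sum of the forms of the subbundle and the quotient.

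Suppose that each component of $\Sigma$ has a projective marked point. Then both bent cylinders on $\Sigma$ are admissible. So $E(\overline\Sigma)=E(\Sigma)^*$, Theorem \ref{tqft}(2) applies to vectors as well, and closing up a cobordism from $\Sigma$ to itself computes its trace.

\subsection*{Modular data}

Give $\bT=\bR^2/\bZ^2$, with basis $e_1,e_2$, its flat connection, and let $R=E(\bT)$. Since $\SL_2(\bZ)$ preserves the connection, it acts on $R$ by a linear representation $\rho$. Put $S=\rho\mat0{-1}10$ and $T=\rho\mat1101$.

We give each product $Q\times S^1$ a product connection, and let $e_2$ run along $S^1$. Changing the connection on $Q$ is neutral. The solid torus $D^2\times S^1$ with core labelled $X$ gives a vector $\chi_X\in R$. Its mirror image, with core labelled by a projective $P$ and carrying a coupon $f\in\End(P)$, gives a covector $\phi\mapsto\phi_P(f)$. We write $\langle\phi,P\rangle=\phi_P(\id)$. Fix a logarithm of $\theta_X$ for each simple $X$, and for $\tau\in\bR$ put
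\[t_X^\tau=\theta_X^\tau\,\delta^{-\tau/3}.\]

\begin{lem}\label{data}
\begin{enumerate}
\item The maps $\phi_P$ identify $R$ with the space of cyclic traces on the projective objects of $\cC$. Moreover $(\chi_X)_P(f)$ is the trace of $f$ on $\cC(P,X)$.
\item $\rho$ is the unique linear lift of Lyubashenko's representation with $T\chi_X=t_X\chi_X$ for simple $X$.
\item The product of a pair of pants with $S^1$ makes $R$ a commutative algebra, with $\chi_X\chi_Y=\chi_{X\otimes Y}$. The equation $(S\phi)_P(f)=(S1)_P(f\hat\phi_P)$ defines an algebra isomorphism $\phi\mapsto\hat\phi$ from $R$ to $\End(\id_\cC)$.
\item Put
\[\Delta(\phi)=\sum_{X\in\Irr(\cC)}\phi\chi_X\otimes\chi_{P_X^*},\qquad\Omega=\sum_{X\in\Irr(\cC)}\chi_X\chi_{P_X^*}.\]
If $Q$ is connected of genus $\gamma$, with $j$ incoming and $k\ge1$ outgoing circles, then $Q\times S^1$ sends $\phi_1\otimes\dots\otimes\phi_j$ to $\Delta^{(k)}(\Omega^\gamma\phi_1\cdots\phi_j)$. Here $\Delta^{(k)}:R\to R^{\otimes k}$ is the iterate of $\Delta$.
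\end{enumerate}
\end{lem}

\begin{proof}
(1) Pulling a projective edge through a meridian disk reduces any admissible graph in the solid torus to a core with one coupon. So $\phi$ is determined by the $\phi_P$, which are cyclic. The modified trace is non-degenerate \cite[Proposition 2.1]{DGGPR}, so the space of traces has dimension $\dim\End(\id_\cC)=\dim R$. The last claim holds because the two solid tori glue to $S^2\times S^1$.

(2) Give $D^2$ a rotationally symmetric metric, cylindrical near the boundary, with polar coordinates $\varrho$ and $s\in\bR/\bZ$. Its connection form in the polar frame is $2\pi\lambda(\varrho)\,ds$, where $\lambda=1$ at the center and $\lambda=0$ near the boundary. Let $\nabla^\tau$ be the pushforward of the product connection on $D^2\times S^1$ under the multivalued map
\[\Phi_\tau(\varrho,s,t)=(\varrho,s+\tau t,t).\]
These connections agree near the boundary. For each of them $TD^2$ is parallel, with flat quotient and connection form $2\pi\lambda\,(ds-\tau\,dt)$. As $\tau$ varies we get
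\[p_1=\big(d(\lambda\,(ds-\tau\,dt))\big)^2=-2\lambda\lambda'\,d\tau\,d\varrho\,ds\,dt.\]
Integrating, we find that
\begin{equation}\label{rot}
\text{replacing $\nabla^0$ by $\nabla^\tau$ changes the weight by $-\tau/3$.}
\end{equation}
The diffeomorphism $\Phi_1$ extends $\mat1101$ and gives the core a positive twist, so $T\chi_X=t_X\chi_X$. Two lifts differ by a character of $\SL_2(\bZ)$, and a character is determined by its value on $\mat1101$.

(3) The first claim is the usual argument for two-dimensional TQFTs. Inserting $\phi$ along a small loop around an edge defines a natural endomorphism $\hat\phi$, which is multiplicative in $\phi$. Closing the edge to a Hopf link in $S^3$ gives the stated equation, and shows that $S1$ is a non-zero multiple of the modified trace. So $\phi$ and $\hat\phi$ determine each other. This is the non-semisimple Verlinde formula, see \cite{GR}.

(4) By cutting up $Q$, it suffices to treat the annulus with two outgoing circles. Its value on $(P,f)$ and $(P',f')$ is the trace of $f\otimes f'$ on $\cC(P\otimes P',\one)$. As a functor of $(P,P')$, this space has the composition factor $\cC(-,X)\otimes\cC(-,Y)$ with multiplicity $\dim\cC(P_X\otimes P_Y,\one)=[P_X^*:Y]$. Hence the annulus gives $\Delta(1)$.
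\end{proof}

\section{The $G$-crossed braided extension of $\cC^{\boxtimes n}$}

We need a permutation extension whose morphism spaces are spaces of the TQFT. We follow the covering idea of \cite{BS}, but take surfaces as objects, as in \cite{DR}, so that duals come from the geometry.

\begin{defn}
Take an $n$-sheeted covering of the complement in $\bR^2$ of a box $(0,a)\times(-1,1)$, where $a\ge0$. Number its sheets below the box, and suppose that the counterclockwise monodromy $g$ lies in $G$. A \textit{sheeted plane} of degree $g$ is obtained by filling the boundary of this covering with a compact surface, called the \textit{filling}. The filling has no closed components. It carries marked points and a connection extending the Euclidean one.
\end{defn}

We define $F\otimes F'$ by placing the box of $F'$ directly to the right of the box of $F$, and gluing equally numbered sheets along the vertical line between them. This is strictly associative, degrees multiply, and the plane with $a=0$ is a unit. For $k\in G$, let $k(F)$ be $F$ with sheet $i$ renumbered $k(i)$.

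Let $F$ and $F'$ have the same degree. Consider cobordisms from $F$ to $F'$ which have no compact components, and which outside a compact set are the product of the common end with $[0,1]$. Truncate at a large radius, and round the corners in a fixed way pulled back from the base. Each cobordism then gives a vector in $E(\overline F\cup F')$, compatibly with increasing the radius. Let $\cA(F,F')$ be the span of these vectors.

\begin{lem}
Sheeted planes form a rigid $G$-crossed braided linear category $\cA$.
\end{lem}

\begin{proof}
Composition is stacking. To tensor two cobordisms, slide the boxes apart, apply the cobordisms side by side, and slide the boxes together again. During a translation we use the given connections on the time slices and the trivial connection in the time direction. Both operations insert the truncated cobordisms into a fixed admissible cobordism, so they depend only on the vectors.

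The braiding exchanges the two boxes by translating them through a counterclockwise half turn. The box of $F'$ passes above that of $F$, so its sheet $i$ becomes sheet $g(i)$, where $g$ is the degree of $F$. This gives an isomorphism $F\otimes F'\to g(F')\otimes F$. All these constructions commute strictly with renumbering.

Each remaining axiom, including functoriality of $\otimes$ and naturality of the braiding, compares two cobordisms made of the same pieces translated along homotopic paths. A homotopy lifts to the coverings and gives a family of cobordisms, constant near the boundary. On its total space the connection is locally flat or pulled back from one of the pieces. So the deformation is neutral and the axiom holds.

The dual of $F$ is its reflection in a vertical line, with dual labels. Bend $F\times[0,1]$ to obtain cups and caps, and give them any connections. The zigzags are identity cobordisms up to their weights, so they are non-zero multiples of identities. Hence $F$ is rigid.
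\end{proof}

Let $O(g)$ be the set of cycles of $g$. The covering of the plane with one branch point and monodromy $g$ has one component for each cycle. Near a ramification point of index $l$ we use a rotation-invariant connection which depends only on $l$. Given objects $x=(x_o)_{o\in O(g)}$ of $\cC$, we label the ramification points by the $x_o$, choose tangent vectors there, and call the resulting sheeted plane $U(g,x)$.

Let $\cP\subset\cA$ consist of the sheeted planes with a projective marked point on each component. It is stable under $G$ and under duals. It is a tensor ideal, since each component of $F\otimes F'$ is glued from components of both $F$ and $F'$.

\begin{prop}\label{model}
There are a permutation extension $\cD$ of $\cC^{\boxtimes n}$ and a $G$-crossed braided functor $y:\cA\to\cD$ such that $\cD_g\cong\cC^{\boxtimes O(g)}$, with $y(U(g,x))=\boxtimes_ox_o$, and
\[\cD(y(F),y(F'))=E(\overline F\cup F')\qquad\text{for }F\in\cP,\ F'\in\cA\text{ of equal degree}.\]
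\end{prop}

\begin{proof}
By Theorem \ref{tqft} we have $\cA(U(g,x),U(g,x'))=\bigotimes_o\cC(x_o,x_o')$, and $\cA(F,F')=E(\overline F\cup F')$ for $F\in\cP$.

Let $F\in\cP$ have degree $g$. Choose $3$-manifolds leading from $F$ to the surface $U(g,\one)$ and back, each with one component for every component of $F$. By Theorem \ref{tqft}(2), $\id_F$ is a linear combination of ribbon graphs in their composite. In each graph, push a projective edge through every component of the middle surface, and fuse the edges crossing that component. This shows that $F$ is a retract of a direct sum of objects $U(g,x)$ with projective labels.

Let $\cD$ be the category of linear functors $\cP^{\mathrm{op}}\to\Vec$, and let $y(F)=\cA(-,F)$. The stated descriptions of $\cD_g$ and of morphisms follow. The projectives of $\cD$ are the summands of sums of objects in $y(\cP)$. Extend the tensor product, the action and the braiding from $\cP$ to $\cD$ by right exactness, that is, by Day convolution. For $Z\in\cP$ and $F,F'\in\cA$ we have
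\[(y(F)\otimes y(F'))(Z)=\int^{P,P'\in\cP}\cA(P,F)\otimes\cA(P',F')\otimes\cA(Z,P\otimes P')=\cA(Z,F\otimes F').\]
Here we used duality and the Yoneda lemma twice, which is allowed because $\cP$ is an ideal. Thus $y(\one)$ is a unit and $y$ is monoidal.

We check rigidity. Objects in the image of $y$ are rigid, and hence so are the projectives. The simple objects lie in the image of $y$. So for $P$ projective, $P\otimes X$ is projective when $X$ is simple, and then for all $X$ because $P\otimes-$ is exact. In particular $P_\one\otimes X\otimes-$ is exact. As $P_\one\otimes-$ is exact and faithful, $X\otimes-$ is exact, and similarly so is $-\otimes X$. It follows that the cokernel of a map of projectives has duals, namely the kernels of the dual maps.

Finally, placing $X_1,\dots,X_n$ over one point of the trivial covering is a multilinear braided monoidal functor to $\cA_e$, and it commutes strictly with permutations. It identifies $\cD_e$ with $\cC^{\boxtimes n}$, with its permutation action.
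\end{proof}

By Theorem \ref{ext}, the permutation gaugings of $\cC$ are exactly the categories $(\cD^\omega)^G$.

The simple objects of $\cD$ are indexed by the set $\cS$ of pairs $(g,x)$ with $x:O(g)\to\Irr(\cC)$. We abbreviate such a pair to $x$. The group acts on $\cS$ by $k\cdot(g,x)=(kgk^{-1},x\circ k^{-1})$. We define isomorphisms
\[\psi_{k,x}:k(x)\to k\cdot x\]
as follows. Take the isomorphism of branched coverings which respects the numbers of the sheets. At a point labelled $X$, rotate the tangent vector counterclockwise through an angle $2\pi r$ until it matches the chosen one, and multiply by $\theta_X^{-r}$. A full rotation acts by $\theta_X$, so the result is independent of the choice of $r$. Consequently the $\psi_{k,x}$ compose strictly.

\section{Equivariantization}

Take $\omega$ with values in roots of unity, and write $[g]$ for the simple objects of $\Vec_G^\omega$. The standard isomorphisms $k[g]\cong[kgk^{-1}]$ compose up to a $2$-cocycle of the conjugation groupoid. If $h$ commutes with $g_1$ and $g_2$, it acts on the morphisms $[g_1g_2]\to[g_1]\otimes[g_2]$ by a scalar $\omega_h(g_1,g_2)$. These are the two cochains of the twisted double \cite{DPR}, and both are $1$ when $\omega=1$.

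By Clifford theory (compare \cite{BN}), the simple objects of $(\cD^\omega)^G$ are the irreducible $G$-equivariant vector bundles $V$ on $\cS$, twisted by this $2$-cocycle. Such a bundle amounts to an orbit in $\cS$ and an irreducible projective representation of a stabilizer. For $x$ in the fixed set $\cS^h$, let $\ch_V(x,h)$ be the trace of $h$ on $V_x$.

Let $x_1,x_2,x_3\in\cS^h$ have degrees $g_1,g_2$ and $g_3=g_1g_2$, and let $\xi\subseteq\{1,\dots,n\}$ be an orbit of $\langle g_1,g_2,h\rangle$. All cycles of $h$ in $\xi$ have the same length $m$. Let $I_j$ be the set of orbits of $\langle g_j,h\rangle$ in $\xi$, and define $\gamma$ by
\[2\gamma-2+|I_1|+|I_2|+|I_3|=|\xi|/m.\]
For $\eta\in I_j$, let $X_\eta$ be the value of $x_j$ on $\eta$, and put $d_\eta=|\eta|/m$. Choose $r_\eta\in\frac1m\bZ$ such that
\begin{equation}\label{slopes}
g_j^{d_\eta}=h^{mr_\eta}\ \text{ on }\eta,\qquad\sum_{\eta\in I_1\sqcup I_2}r_\eta=\sum_{\eta\in I_3}r_\eta.
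\end{equation}
We will see that this is possible. Write $r_\eta=p/q$ in lowest terms with $q>0$, choose $B_\eta=\mat q{q'}p{p'}\in\SL_2(\bZ)$, and put $\tau_\eta=-q'/q$. Define vectors and covectors by
\begin{align*}
v_\eta&=t_{X_\eta}^{\tau_\eta}\,\rho(B_\eta)\chi_{X_\eta}&&(\eta\in I_1\sqcup I_2),\\
\ell_\eta(\phi)&=t_{X_\eta}^{-\tau_\eta}\,\langle\rho(B_\eta)^{-1}\phi,P_{X_\eta}\rangle&&(\eta\in I_3).
\end{align*}

\begin{thm}\label{main}
Let $\cC$ be a modular category, not necessarily semisimple, and let $G\le S_n$. For simple objects $V_1,V_2,V_3$ of $(\cD^\omega)^G$,
\begin{multline}\label{fusion}
[V_1\otimes V_2:V_3]=\\
\frac1{|G|}\sum_{h\in G}\ \sum_{\substack{x_1,x_2,x_3\in\cS^h\\ g_3=g_1g_2}}\omega_h(g_1,g_2)\,\ch_{V_1}(x_1,h)\,\ch_{V_2}(x_2,h)\,\overline{\ch_{V_3}(x_3,h)}\ \prod_\xi N_\xi,
\end{multline}
where $\xi$ runs over the orbits of $\langle g_1,g_2,h\rangle$ and
\begin{equation}\label{trace}
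N_\xi=\Big(\bigotimes_{\eta\in I_3}\ell_\eta\Big)\,\Delta^{(|I_3|)}\Big(\Omega^\gamma\prod_{\eta\in I_1\sqcup I_2}v_\eta\Big).
\end{equation}
\end{thm}

\begin{proof}
\textit{Reduction to a trace.} The radical filtration of the object underlying $V_1\otimes V_2$ is $G$-stable, and the associated graded object is a twisted equivariant bundle on $\cS$. Its character at $(x_3,h)$ is the trace of $h$ on the morphisms $P_{x_3}\to V_1\otimes V_2$, computed with any lift of $\psi_{h,x_3}$ to $P_{x_3}$. The element $h$ permutes the summands $(V_1)_{x_1}\otimes(V_2)_{x_2}\otimes x_1\otimes x_2$, and only the fixed ones contribute. The factor $\Vec_G^\omega$ contributes $\omega_h(g_1,g_2)$. By orthogonality of projective characters, it remains to prove that $\prod_\xi N_\xi$ is the trace of
\[f\longmapsto(\psi_{h,x_1}\otimes\psi_{h,x_2})\,h(f)\,\psi_{h,x_3}^{-1}\qquad\text{on }\cD(P_{x_3},x_1\otimes x_2).\]
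We lift $\psi_{h,x_3}$ by the rule that defined it, with any choice of rotation angles.

\textit{The mapping torus.} By Proposition \ref{model} this morphism space is $E(\Sigma)$, where $\Sigma$ is the covering of the sphere with monodromies $g_1,g_2$ at two finite points and a third branch point at infinity. The points over infinity have projective labels, and every component contains one. Our operator is the deck transformation $h$, followed by the correction of tangent vectors. So its trace is the invariant of the mapping torus
\[K=(\Sigma\times\bR)\big/\big((z,t+1)\sim(hz,t)\big),\]
times the scalars occurring in $\psi$. The components of $K$ correspond to the orbits $\xi$, so we may assume that there is one orbit.

Any deformation through $h$-invariant connections on $\Sigma$ is neutral. Choose a metric on the three-holed sphere which is cylindrical near the boundary, and pull it back to the preimage $\Sigma^\circ\subset\Sigma$. Fill in with the disks used in Lemma \ref{data}(2), and take the Levi-Civita connection. Now $K$ is the union of the mapping torus $K^\circ$ of $\Sigma^\circ$ and one solid torus for each $\eta\in I_1\sqcup I_2\sqcup I_3$.

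\textit{The circle bundle.} The deck transformation generates a free action of $\bZ/m\bZ$ on $\Sigma^\circ$. So $K^\circ$ is a circle bundle over the quotient $Q$. The surface $Q$ is a connected covering of the three-holed sphere of degree $|\xi|/m$, and therefore has genus $\gamma$.

On the boundary torus for $\eta\in I_j$ use coordinates $(s,t)$, where $s$ counts counterclockwise turns in the plane. Its lattice of periods is $\{(s,t)\in\bZ^2:g_j^sh^t=1\text{ on }\eta\}$. It has the basis
\[e_1=(d_\eta,-mr_\eta),\qquad e_2=(0,m),\]
for any $r_\eta$ satisfying the first condition in \eqref{slopes}, and $e_2$ is the fiber. Since $Q$ has boundary, the bundle has a section. Its boundary curves determine numbers $r_\eta$, and Stokes' theorem for $dt$ gives the second condition in \eqref{slopes}. Modifying the section by a map $Q\to S^1$ changes the $r_\eta$ by arbitrary integers preserving that condition. Hence the chosen $r_\eta$ come from a trivialization $K^\circ\cong Q\times S^1$, which we take to be affine near the boundary.

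Our connection and the product connection agree near the boundary. For both of them $\partial_t$ is parallel, and the quotient connection is pulled back from $Q$. The straight path between them is therefore neutral. So $K^\circ$ acts by the operator of Lemma \ref{data}(4).

\textit{The solid tori.} The columns of $B_\eta$ are the periods
\[qe_1+pe_2=(qd_\eta,0),\qquad q'e_1+p'e_2=(q'd_\eta,m/q).\]
The first is the meridian. After rescaling $s$ and $t$ they become $(1,0)$ and $(-\tau_\eta,1)$. Thus $\Phi_{\tau_\eta}$ identifies the solid torus with $D^2\times S^1$, and carries its connection to $\nabla^{\tau_\eta}$. The standard framing of the core is obtained by rotating the tangent vector through $-2\pi\tau_\eta$ in total, and for this rotation $\psi$ supplies the scalar $\theta_{X_\eta}^{\tau_\eta}$. By \eqref{rot} the connection contributes $\delta^{-\tau_\eta/3}$. So for $\eta\in I_1\sqcup I_2$ the solid torus gives $v_\eta$, when its boundary is parametrized by $e_1,e_2$.

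For $\eta\in I_3$ the orientation is reversed and $\psi$ is inverted. Both scalars are then inverted, and we obtain $\ell_\eta$. Gluing the pieces gives \eqref{trace}.
\end{proof}

\subsection{Comparison with known formulas}

Take $G=\ZZ$, $n=2$ and $\omega=1$. In the notation of \cite{EJP}, the simple objects of the gauging are $[X,W]$ for $X\ne W$, $[X,X]_\pm$ and $\widehat X_\pm$. The terms with $h=e$ give the fusion rules of $\cD$:
\[[(X\boxtimes W)\otimes\widehat Y:\widehat Z]=[X\otimes W\otimes Y:Z],\qquad[\widehat Y\otimes\widehat Z:X\boxtimes W]=[Y\otimes Z\otimes P_W^*:X].\]
If some $V_j$ is of the form $[X,W]$, these are the only terms in \eqref{fusion}. For $h\neq e$ we take the $r_\eta$ to be $(0,0,0)$, $(0,\frac12,\frac12)$ or $(\frac12,\frac12,1)$, and obtain the following.

\begin{cor}\label{swap}
Put $B=\rho\mat2111$, $L=\rho\mat1011$ and $\epsilon=\epsilon_X\epsilon_Y\epsilon_Z$.
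\begin{enumerate}
\item The multiplicity of $[X,X]_{\epsilon_X}$ in $[Y,Y]_{\epsilon_Y}\otimes[Z,Z]_{\epsilon_Z}$ is
\[\tfrac12[Y\otimes Z:X]\big([Y\otimes Z:X]+\epsilon\big).\]
\item The multiplicity of $\widehat X_{\epsilon_X}$ in $[Y,Y]_{\epsilon_Y}\otimes\widehat Z_{\epsilon_Z}$ is
\[\tfrac12\Big([Y\otimes Y\otimes Z:X]+\epsilon\,t_X^{1/2}t_Z^{-1/2}\big\langle B^{-1}(\chi_Y\cdot B\chi_Z),P_X\big\rangle\Big).\]
\item The multiplicity of $[X,X]_{\epsilon_X}$ in $\widehat Y_{\epsilon_Y}\otimes\widehat Z_{\epsilon_Z}$ is
\[\tfrac12\Big([Y\otimes Z\otimes P_X^*:X]+\epsilon\,t_Y^{-1/2}t_Z^{-1/2}\big\langle L^{-1}(B\chi_Y\cdot B\chi_Z),P_X\big\rangle\Big).\]
\end{enumerate}
\end{cor}

Now let $\cC$ be semisimple and $G$ arbitrary. By Lemma \ref{data}(3) the primitive idempotents of $R$ are $S_{\one W}S^{-1}\chi_W$, and $\Omega$ acts on them by $S_{\one W}^{-2}$. So \eqref{trace} becomes
\[N_\xi=\sum_{W\in\Irr(\cC)}S_{\one W}^{-|\xi|/m}\prod_{\eta\in I_1\sqcup I_2}\langle Sv_\eta,W\rangle\prod_{\eta\in I_3}\ell_\eta(S^{-1}\chi_W).\]
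Up to orientation conventions, the factors are entries of Bantay's $\Lambda$-matrices times powers of $t_W$, and those powers cancel by \eqref{slopes}. This recovers \cite[Equations (13) and (14)]{Ba}.

In particular, with $\mathsf P=T^{1/2}ST^2ST^{1/2}$ we have $SBT^{-1/2}=T^{-1/2}\mathsf P$. The coefficient of $\epsilon/2$ in Corollary \ref{swap}(2) is then $\sum_WS_{YW}\mathsf P_{ZW}\mathsf P_{X^*W}/S_{\one W}$. This is the formula of \cite{BHS}, which is shown in \cite[Section 5.1]{EJP} to agree with the one given there.

\section{Categories without a ribbon structure}

Now let $\cC$ be any non-degenerate braided finite tensor category. We first express it in terms of a modular category, starting from the ribbon extension of Reshetikhin and Turaev \cite[Section 3]{RT}.

\begin{lem}\label{cover}
There is a modular category $\cM$ containing $\Rep(\ZZ)$ as a braided subcategory, with the following properties. The sign representation $b$ has $\theta_b=-1$. The modules over the algebra $A=\one\oplus b$ form a crossed extension $\cC_0\oplus\cC_1$ of $\cC_0=\cC$.
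\end{lem}

\begin{proof}
Define a natural automorphism $\vartheta$ of $\id_\cC$ by $\ev_X(\id\otimes\vartheta_X)\br^2=\ev_X$. As in \cite{RT}, it satisfies $\vartheta_{X\otimes Y}=(\vartheta_X\otimes\vartheta_Y)(\br^2)^2$ and $\vartheta_{X^*}=\vartheta_X^*$. Let $\cM_0$ be the category of pairs $(X,f)$ with $f\in\End(X)$ and $f^2=\vartheta_X$. It has tensor product $(X\otimes X',(f\otimes f')\br^2)$, duals $(X^*,f^*)$, and ribbon twist $f$. Put $b=(\one,-1)$. The forgetful functor identifies $\cC$ with the $A$-modules in $\cM_0$, so $\cM_0=\cC^{\ZZ}$ for a braided action.

Since $H^4(\ZZ,\bC^\times)=0$, this action has a gauging $\cM=\cM_0\oplus\cM_1$. The double braiding of $b$ with $\cM_j$ is $(-1)^j$, and $\cM$ is non-degenerate. The identity functor with tensorator $\br^2$ is a braided autoequivalence of $\cM$, and the twist trivializes it on $\cM_0$. Since $H^2(\ZZ,\bC^\times)=0$, Theorem \ref{ext} extends this trivialization to a balancing $\theta$ of $\cM$.

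Define a second balancing by $(\theta_X')^*=\theta_{X^*}$. The quotient $\theta'\theta^{-1}$ is monoidal and trivial on $\cM_0$, so it is a constant sign on $\cM_1$. We must show that this sign is $+$.

Regard $\theta$ and $\theta'$ as morphisms from the coend $\cL=\cL_0\oplus\cL_1$ of $\cM$ to $\one$. They differ by the antipode. As $\cM$ is non-degenerate it is unimodular, so the Hopf algebra $\cL$ has a two-sided integral $\Lambda=\Lambda_0+\Lambda_1:\one\to\cL$ \cite{KL,Sh1,Sh2}. The antipode fixes $\Lambda$, as one sees by evaluating on $\Lambda$ the formula for the antipode in terms of the integral and cointegral. Thus $\theta'(\Lambda)=\theta(\Lambda)$.

Let $\Theta$ be the automorphism of $\cL$ induced by $\id\otimes\theta_X$ on $X^*\otimes X$. The balancing axiom says that multiplication followed by $\theta$ is a non-degenerate Hopf pairing composed with $\Theta\otimes\Theta$. Inserting $\Lambda$ in the first argument gives a non-zero morphism, and this morphism is $\theta(\Lambda)$ times the counit. So $\theta(\Lambda)\ne0$. On the other hand, multiplication by $\one\cong b^*\otimes b\to\cL$ fixes $\Lambda_0$ and negates $\theta$ on $\cL_0$. So $\theta(\Lambda_0)=0$. Therefore $\theta'(\Lambda_1)=\theta(\Lambda_1)\ne0$, and $\theta'=\theta$.
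\end{proof}

We apply Sections 2--4 to $\cM$. Thus $R,\rho,\Delta,\Omega$ now refer to $\cM$, and we write $\widetilde\cD$ for its permutation extension. The algebra $\bA=A^{\boxtimes n}$ is commutative, separable and $G$-equivariant. Call an $\bA$-module in $\widetilde\cD$ \textit{local} if its action is unchanged by the double crossed braiding with $\bA$. The category $\cD$ of local modules is the de-equivariantization of the braided category of local $\bA$-modules in $\widetilde\cD^G$. So it is $G$-crossed braided, and $\cD_e=\cC^{\boxtimes n}$ with the permutation action.

\begin{lem}\label{sectors}
A choice of one sheet in each cycle of $g$ gives an equivalence $\cD_g\cong\boxtimes_{o\in O(g)}\cC_{|o|+1}$, with subscripts read modulo $2$. Replacing the sheet $i$ by $g(i)$ changes the sign of the action of $b$ on that factor.
\end{lem}

\begin{proof}
It suffices to treat one cycle, of length $l$. An $\bA$-module is an object $X\in\cM$ with commuting actions of $A$, one arriving along each sheet. Locality says that translating $b$ once around the branch point turns the action for sheet $i$ into the action for sheet $g(i)$. In the covering, $b$ then travels $1/l$ of a turn around $X$, while its tangent vector makes $1/l-1$ turns. This differs from a rigid rotation by one full twist, which gives the sign. After $l$ steps we get the condition $\br^2_{X,b}\theta_b^{1-l}=1$, that is, $X\in\cM_{l+1}$. If it holds, any one action determines the others, and they commute because $\br_{b,b}=\id$.
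\end{proof}

In particular $\cD$ is a permutation extension of $\cC^{\boxtimes n}$, and the permutation gaugings of $\cC$ are the categories $(\cD^\omega)^G$.

Choose representatives for $\Irr(\cM)$ modulo tensoring with $b$. Call $X$ \textit{fixed} if $b\otimes X\cong X$. Comparing twists shows that fixed objects lie in $\cM_1$. If $\cC$ is semisimple there are none, since $\dim b=-1$ and $\dim X\ne0$. For each fixed $X$ choose compatible actions $\iota$ of $A$ on $X$ and $P_X$. The simple $A$-modules are $X\otimes A$ for $X$ not fixed, and $(X,\pm\iota)$ for $X$ fixed.

By Lemma \ref{sectors}, the simple objects of $\cD$ are indexed by the set $\cS$ of triples $(g,x,\varepsilon)$. Here each $x_o$ is a representative lying in $\cM_{|o|+1}$. The function $\varepsilon$ assigns a sign to each sheet in a cycle with a fixed label, subject to $\varepsilon(g(i))=-\varepsilon(i)$, and the action along sheet $i$ is $\varepsilon(i)\iota$. Each simple object is a summand of multiplicity one in the free module $x\otimes\bA$. So the $\psi_{k,x}$ restrict to these summands, and the simple objects of the gauging are again the irreducible twisted equivariant bundles on $\cS$.

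Take three elements of $\cS^h$ and an orbit $\xi$, and define $d_\eta,\gamma,v_\eta,\ell_\eta$ and $Q$ as in Section 4. Let $\nu$ be the number of $\eta\in I_1\sqcup I_2\sqcup I_3$ with a fixed label. For these $d_\eta$ is even, because $h$ preserves $\varepsilon$. The grading of $\cM$ gives $R=R_0\oplus R_1$. Let $\pi_\eta$ be the projection onto $R_{d_\eta+1}$, and put $\Omega_0=\sum_{X\in\Irr(\cM_0)}\chi_X\chi_{P_X^*}$.

Choose $\gamma$ disjoint handles in $Q$, each with two simple closed curves meeting once. Let $\gamma'$ be the number of handles for which both curves project to plane curves of even turning number. Set
\begin{equation}\label{spin}
n_\xi=\Big(\bigotimes_{\eta\in I_3}\ell_\eta\pi_\eta\Big)\Delta^{(|I_3|)}\Big((1+\chi_b)\big(\tfrac12\Omega_0\big)^{\gamma-\gamma'}\big(\Omega-\tfrac32\Omega_0\big)^{\gamma'}\prod_{\eta\in I_1\sqcup I_2}\pi_\eta v_\eta\Big).
\end{equation}

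When there are fixed labels we also need the space $R^b$ of the torus with one point labelled $b$. Its covectors are spanned by solid tori with a projective core $P$ and a coupon $f:P\otimes b\to P$. If $P\in\cM_0$, conjugating $f$ by $\theta_P$ leaves the covector unchanged and also negates it. Hence
\begin{equation}\label{odd}
R^b\text{ is concentrated in degree }1.
\end{equation}
Extend the product and $\Delta$ to $R\oplus R^b$ by running $b$-lines through the pairs of pants, joined by the multiplication $b\otimes b\to\one$ or its inverse. For fixed $X$, a $b$-line ending in $\iota$ on the core turns $\chi_X$ and $\langle-,P_X\rangle$ into a vector and a covector for $R^b$. Let $n_\xi^b$ be the result of making this replacement in \eqref{spin} at every fixed label. For this we choose an order of the factors, and lifts of the $B_\eta$ to the marked torus.

\begin{thm}\label{general}
Let $\cC$ be any non-degenerate braided finite tensor category, and let $G\le S_n$. The fusion rules of $(\cD^\omega)^G$ are given by \eqref{fusion} with
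\[N_\xi=\begin{cases}2^{-\nu}(n_\xi+\kappa_\xi n_\xi^b)&\text{if $\nu>0$ and every $\eta$ with $d_\eta$ even has a fixed label,}\\2^{-\nu}n_\xi&\text{otherwise.}\end{cases}\]
The sign $\kappa_\xi$ is given by \eqref{sign} below and does not depend on $\cC$. If $\cC$ is semisimple or $|G|$ is odd, then always $N_\xi=n_\xi$.
\end{thm}

\begin{proof}
The reduction to a trace is the same as before, and we may again assume that there is one orbit $\xi$.

\textit{The idempotent.} By Frobenius reciprocity, the multiplicity space is the image of an idempotent on $\widetilde\cD(P_{x_3},x_1\otimes x_2\otimes\bA)$. The latter is the space of $\Sigma$ with an extra point labelled $A$ on each sheet. The idempotent is the product of $\frac12(1+w)$ over involutions $w$ of two kinds.
\begin{enumerate}
\item[(a)] For $j=1,2$ and each sheet $i$, create two copies of $b$ on sheet $i$, translate one around the $j$-th branch point, and multiply both into $\bA$. These cut out the local part of $x_j\otimes\bA$. None are needed for $j=3$, since the target is then local.
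\item[(b)] For each sheet $i$ in a cycle with a fixed label, join the point $A$ on sheet $i$ to the marked point by a $b$-line ending in $\iota$, and multiply by $\varepsilon(i)$. We call these lines \textit{legs}. They select the summand $\varepsilon$.
\end{enumerate}
The involutions commute, because $A$ is commutative and $b$-lines cross each other freely. On the local part the involutions (b) for one cycle agree, and $h$ permutes the cycles in $\eta$ transitively. A joint eigenspace contributes to the trace only if $h$ preserves it. So we may keep a single leg, on a sheet $i_\eta$, for each $\eta$ with a fixed label.

Expand the idempotent, and write $A=\one\oplus b$. In $K^\circ$ we see the connected graph with vertex set $\xi$ and edges from $i$ to $g_1(i)$, $g_2(i)$ and $h(i)$, together with $\nu$ legs. The trace is $2^{-2|\xi|-\nu}$ times a sum over the subgraphs labelled $b$ which have even valence at each vertex. For a given even set $J$ of legs, these subgraphs form a coset of the cycle space. That space has $2^{2|\xi|+1}$ elements, and it maps onto $H_1(K^\circ;\ZZ)$, because the graph is the preimage of loops generating the fundamental group of the base of the covering $K^\circ$.

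\textit{Signs.} The complement of the cores in $K$ covers an open subset of $\bR^2\times S^1$, so it has a Euclidean framing. Let $\Gamma$ be a ribbon graph in it with edges labelled $b$, non-zero coupons $b^{\otimes k}\to b^{\otimes k'}$, and ends at some of the coupons $\iota$. Comparing frames gives a map $\Gamma\to SO(3)$. Lift it to $SU(2)$ at each coupon; at $\iota$, use the lift obtained by continuing $1$ along the leg. Let $\sgn(\Gamma)$ be the product of the coupons other than $\iota$, read as scalars through the fiber functor of $\Rep(\ZZ)$, times $-1$ for each edge or loop over which the lift does not extend.

This is independent of the chosen lifts, since those coupons have even valence. It is unchanged by isotopy, crossing changes and composition of coupons, and it is negated by a twist or an added trivial loop. These are the skein relations for $b$. They allow arbitrary reconnections, so they relate any two graphs with the same ends and the same homology class modulo $2$, up to a scalar. Hence the value of $\Gamma/\sgn(\Gamma)$ depends only on the ends and the class.

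In our expansion, all lines other than legs move by translation, and all coupons other than $\iota$ are equal to $1$. So every term has $\sgn=1$. The trace is therefore
\begin{equation}\label{average}
2^{1-\nu}\sum_J\Big(\prod_{\eta\in J}\varepsilon(i_\eta)\Big)Z_J,
\end{equation}
where $Z_J$ is the average value of $\Gamma/\sgn(\Gamma)$ over the classes with ends $J$.

\textit{The average.} Since $\sgn$ is multiplicative, we can compute $Z_J$ from one graph by inserting $\frac12(1+C/\sgn(C))$ for loops $C$ generating $H_1(K^\circ;\ZZ)$. We use the fiber of $Q\times S^1$, the boundary curves of $Q$, and the chosen curves on the handles.

The fiber has $\sgn=1$, so it inserts $\frac12(1+\chi_b)$. A simple curve $C\subset Q$ of turning number $d$, with its surface framing, has $\sgn(C)=(-1)^d$. On the torus $C\times S^1$ it is the loop $e_1$, which acts in degree $j$ by $(-1)^j\dim b=(-1)^{j+1}$. So $C$ inserts the projection onto degree $d+1$. For the boundary curves this is $\pi_\eta$.

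Consider a handle with curves $C,C'$, and the four projectors
\[\tfrac14(1\pm C/\sgn(C))(1\pm C'/\sgn(C')).\]
Suppose that one factor, say the first, projects onto degree $0$. The term containing $C'$ crosses $C\times S^1$ once, so it vanishes by \eqref{odd}. What remains of the handle is $\frac12\Omega_0$. This applies to the signs $(+,+)$ unless both turning numbers are even. If both are even, it applies to the other three choices of signs. The four projectors sum to $1$, so the handle then gives $\Omega-\frac32\Omega_0$. We conclude that $2Z_\varnothing=n_\xi$.

Now suppose that $\eta\in J$, and that $\eta'\notin J$ has $d_{\eta'}$ even. Take a curve $C\subset Q$ which bounds a pair of pants with these two boundary circles. Its turning number is odd, and the $b$-lines cross $C\times S^1$ an odd number of times. Inserting its projector does not change the average, so $Z_J=0$ by \eqref{odd}.

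The only other possible term has $J$ equal to the set of all $\eta$ with $d_\eta$ even. This set has even size, by the signs of the permutations $g_j$ on the cycles of $h$. Let $\Gamma_\xi$ be the graph formed by the $b$-lines in the definition of $n_\xi^b$, with its ends slid along the cores to the ends of the legs. Then $2Z_J=n_\xi^b/\sgn(\Gamma_\xi)$. So \eqref{average} gives the theorem, with
\begin{equation}\label{sign}
\kappa_\xi=\sgn(\Gamma_\xi)\prod_{\eta\in J}\varepsilon(i_\eta).
\end{equation}
If $|G|$ is odd, all labels lie in $\cM_0$. So $\nu=0$ in that case, as it is when $\cC$ is semisimple.
\end{proof}

\section{Examples of permutation gauging}

We write $\ee(x)=e^{2\pi ix}$, and keep the operators $B$ and $L$ from Corollary \ref{swap}.

\subsection*{Symplectic fermions}

Let $\cC$ be the category of one pair of symplectic fermions, with $c=-2$. Its simple objects are $\one,\Pi,Y$ and $Y'=\Pi\otimes Y$. Their twists are $\ee(0),\ee(0),\ee(-\frac18),\ee(\frac38)$, and we use these logarithms. The objects $Y$ and $Y'$ are projective, while $P_\one\cong Y\otimes Y$ and $P_\Pi$ both have class $2[\one]+2[\Pi]$.

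The modular data are known \cite{FGR} and can be written as follows. The space $R$ has a basis $a_\pm=\chi_\one\pm\chi_\Pi$, $s_\pm=\chi_Y\pm\chi_{Y'}$ and $w$, where $w$ is not a combination of characters. The non-zero products are
\[a_\pm^2=2a_\pm,\qquad a_\pm s_\pm=2s_\pm,\qquad s_+^2=8a_+,\qquad a_-w=2w.\]
The images of the basis vectors are
\[\begin{array}{c|ccccc}
&a_+&s_+&s_-&a_-&w\\\hline
S&\frac12s_-&s_+&2a_+&-iw&ia_-\\[2pt]
T&\ee(\frac1{12})a_+&\ee(-\frac1{24})s_-&\ee(-\frac1{24})s_+&\ee(\frac1{12})a_-&\ee(\frac1{12})(a_-+w)\\[2pt]
B&\frac12s_-&2\ee(\frac18)a_+&\ee(-\frac18)s_+&2a_-+w&a_-+w
\end{array}\]
where the last row follows from $L=ST^{-1}S^{-1}$ and $B=TL$. For instance $B\chi_\one=\frac14s_-+a_-+\frac12w$, and so
\[t_\one^{-1}L^{-1}\big((B\chi_\one)^2\big)=2a_-+s_-=2\chi_\one-2\chi_\Pi+\chi_Y-\chi_{Y'}.\]
The computation leaves the span of the characters, but $w$ cancels at the end and the traces are integers.

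The $\ZZ$ permutation gauging has $22$ simple objects. In its Grothendieck ring, multiplication by $\widehat\one_+$ is given by
\begin{align*}
\widehat\one_+\cdot[\one,\one]_\pm&=\widehat\one_+\cdot[\Pi,\Pi]_\mp=\widehat\one_\pm,\\
\widehat\one_+\cdot[Y,Y]_\pm&=\widehat\one_+\cdot[Y',Y']_\mp=2\,\widehat\one_\pm+2\,\widehat\Pi_\pm,\\
\widehat\one_+\cdot[X,W]&=\textstyle\sum_Z[X\otimes W:Z]\,(\widehat Z_++\widehat Z_-),\\
\widehat\one_+\cdot\widehat\one_\pm&=2[\one,\one]_\pm+2[\Pi,\Pi]_\mp+2[\one,\Pi]+[Y,Y]_\pm+[Y',Y']_\mp,\\
\widehat\one_+\cdot\widehat\Pi_\pm&=2[\one,\one]_\mp+2[\Pi,\Pi]_\pm+2[\one,\Pi]+[Y,Y'],\\
\widehat\one_+\cdot\widehat Y_\pm&=\widehat\one_+\cdot\widehat{Y'}_\pm=2\big([\one,Y]+[\one,Y']+[\Pi,Y]+[\Pi,Y']\big).
\end{align*}

\subsection*{The role of the central charge}

Let $\cC=\Vec$ with $\delta=1$, so that $c\in8\bZ$, and let $G$ be generated by a $3$-cycle $h$. Then $R=\bC$ and $L=T^{-1}=\ee(c/24)$. For $r_\eta=\frac13,\frac23,1$ we may take $\rho(B_\eta)=T^2L,\ TL^2,\ L$. Formula \eqref{trace} gives $N_\xi=\ee(-c/12)$ for the degrees $(h,h,h^2)$, and $N_\xi=1$ for $(h,h^2,e)$. So the fusion rules of $\cD^G$ are those of $(\bZ/3\bZ)^2$ if $24$ divides $c$, and of $\bZ/9\bZ$ otherwise. This matches the dependence of holomorphic permutation orbifolds on the central charge modulo $24$, which is discussed in \cite{GJ}.

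\end{document}
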